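\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ec}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\even}{_{\mathrm{even}}}
\newcommand{\tw}{\widetilde}

\begin{document}

\title{Even-faced embeddings of complete graphs from copies of $K_5$:\\
a short proof of the Even Map Color Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Lawrencenko, Chen, Ellingham, Hartsfield, Yang, Ye and Zha found the least orientable and nonorientable genus of $K_n$ when every face has degree at least $4$, and when every face has even degree. This completed the Even Map Color Theorem. We give a shorter, self-contained proof of these results. For $n\ge 9$ the embeddings are grown from $K_5$, $K_6$, $K_7$ or $K_8$ by attaching copies of the toroidal $K_5$. Apart from one local correction, the only move is to merge two or three faces at a vertex and draw chords in the merged face. No genus formula for other graphs is used, and every embedding we start from has at most eight vertices and a one-line description.
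\end{abstract}

\section{Main results}\label{sec:main}

A surface is a closed connected $2$-manifold. We write $S_h$ for the sphere with $h$ handles, $N_k$ for the sphere with $k$ crosscaps, and $\ec(\Si)$ for the Euler characteristic of $\Si$.

Let $g_4(G)$ be the least $h$ such that $G$ has a cellular embedding in $S_h$ whose faces all have degree at least $4$. Let $g\even(G)$ be the least $h$ for which the faces can all have even degree. Define $\tw g_4(G)$ and $\tw g\even(G)$ in the same way using $N_k$. Other terms are explained in Section~\ref{sec:prelim}. We reprove the following three theorems of Liu et al.~\cite{LLC}.

\begin{thm}\label{thm:ori}
Let $n\ge4$ and $f(n)=1+\lceil n(n-5)/8\rceil$. Then $g_4(K_n)=f(n)$. Also $g\even(K_n)=f(n)$, with the single exception $g\even(K_6)=3$. The value $g_4(K_6)$, and both values when $n=5$ or $n\ge7$, are attained by a face-simple closed-$2$-cell embedding, which is quadrangular exactly when $n\equiv0,5\pmod 8$.
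\end{thm}

\begin{thm}\label{thm:non}
Let $n\ge4$ and $\tw f(n)=2+\lceil n(n-5)/4\rceil$. Then $\tw g_4(K_n)=\tw g\even(K_n)=\tw f(n)$, except that both equal $3$ when $n=5$. For $n\ne5$ both values are attained by a closed-$2$-cell embedding, which is face-simple when $n\ge6$ and is quadrangular exactly when $n\equiv0,1\pmod4$.
\end{thm}

For $\Si\ne S_0$ put $H\even(\Si)=\lfloor(5+\sqrt{25-16\ec(\Si)}\,)/2\rfloor$. Set $c(S_0)=2$, $c(N_2)=4$, $c(S_2)=5$, and $c(\Si)=H\even(\Si)$ for all other surfaces. Thus $c=H\even-1$ for $N_2$ and $S_2$.

\begin{thm}[Even Map Color Theorem]\label{thm:color}
Let a graph be embedded in $\Si$. The graph may be disconnected and have loops and multiple edges, and the embedding need not be cellular.
\begin{itemize}
\item[(a)] If all faces have even degree, then the vertices can be properly colored with $c(\Si)$ colors, loops being ignored.
\item[(b)] If all vertices have even degree, then the faces can be properly colored with $c(\Si)$ colors, edges with the same face on both sides being ignored.
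\end{itemize}
In every surface, each bound is attained by a face-simple closed-$2$-cell embedding of a connected simple graph, quadrangular in case (a) and $4$-regular in case (b).
\end{thm}

The idea is as follows. Glue a toroidal $K_5$ to an embedding of $K_n$ at one vertex. That vertex meets the other four vertices of the $K_5$ in two quadrilaterals, and one handle passes both quadrilaterals on to any diagonally opposite vertex. Passing them along a path of diagonals produces $K_{n+4}$ minus two edges. The last two edges cost a crosscap, or half a handle, and this accounts for all the congruence classes.

Section~\ref{sec:backgd} describes earlier work and Section~\ref{sec:prelim} introduces the basic move. Theorems \ref{thm:ori} and~\ref{thm:non} are proved in Section~\ref{sec:emb}, and Theorem~\ref{thm:color} in Section~\ref{sec:color}. Section~\ref{sec:concl} has two closing remarks. The appendices give the starting embeddings and treat the two exceptions.

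\section{Background}\label{sec:backgd}

Hutchinson \cite{H75} proved the bound $H\even(\Si)$ and lowered it by one for the Klein bottle. Hartsfield and Ringel \cite{HRo,HRn} constructed quadrangular embeddings of $K_n$, orientable for $n\equiv5\pmod8$ and nonorientable for $n\equiv1\pmod 4$, $n\ge9$. Lawrencenko, Chen and Yang \cite{LCY} approached $g_4(K_n)$ through current graphs, one residue class at a time.

The only complete proof of Theorems \ref{thm:ori}--\ref{thm:color} known to us is that of \cite{LLC}. It is an induction using Bouchet's diamond sum \cite{Bo}. It rests on Ringel's quadrangulations of complete bipartite graphs and on seventeen explicit embeddings with up to $14$ vertices. The quadrangular cases were reproved by Liu, Ellingham and Ye \cite{LEY}, and more simply by Abusaif, Singh and Sun \cite{ASS}. Those papers concern quadrangulations of nearly complete graphs, and do not give the embeddings of $K_n$ with larger faces.

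Several of our ingredients are borrowed. Merging faces at a vertex is a classical device from the Map Color Theorem \cite{R}; see also \cite[Section 5]{EE}. Keeping track of diagonals of faces is due to Hartsfield, as explained in \cite{LEY}. Our transfer operation is a relative of duplicating a vertex by a diamond sum, with the difference that the receiving vertex is already present. From \cite{LLC} we take the step sizes $4$ and $8$, the part of Lemma~\ref{lem:share} about two quadrilaterals, and the use of arc lengths in Appendix~\ref{sec:exc}. The upper bounds in Section~\ref{sec:color} follow the arguments of \cite{H75,LLC}. We claim no novelty for the small embeddings. What is new is the construction in Section~\ref{sec:emb}.

Beyond the basic theory of embeddings we quote only Brooks' Theorem \cite{Br}: for $d\ge3$, a connected simple graph of maximum degree $d$ is $d$-colorable unless it is $K_{d+1}$.

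\section{Preliminaries}\label{sec:prelim}

\subsection{Graph embeddings}

Embeddings are cellular (all faces are open disks) unless called \emph{general}. The \emph{degree} of a face counts the sides of edges on all of its boundary components, and an embedding is \emph{even-faced} if all these degrees are even. It is \emph{closed-$2$-cell} if each face is bounded by a cycle, and \emph{face-simple} if no two faces share more than one edge. A \emph{quadrilateral}, \emph{pentagon} or \emph{hexagon} is a face bounded by a cycle of length $4$, $5$ or $6$. An embedding is \emph{quadrangular} if all faces are quadrilaterals.

Outside Section~\ref{sec:color}, graphs are simple and connected and have minimum degree at least $3$. Then no face boundary turns straight back along an edge. Hence a cellular face of degree $4$ is a quadrilateral, and all faces of a general even-faced embedding have degree at least $4$.

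We specify an embedding by listing its faces as closed walks. Three consecutive vertices $a,v,b$ of a face form a \emph{corner} at $v$, which we regard as an edge $ab$ in the \emph{link} of $v$. A list of closed walks that uses every edge twice is an embedding exactly when each link is a single cycle. The embedding is \emph{oriented} if every arc (directed edge) is used once. The links are then directed cycles, called \emph{rotations}.

The \emph{excess} $E$ of an embedding is the sum of $\deg F-4$ over all faces $F$. With $m$ edges there are $(2m-E)/4$ faces, so Euler's inequality takes the following form.

\begin{obs}\label{obs:euler}
A general embedding in $\Si$ with $n$ vertices and $m$ edges satisfies $2m-4n+E\le-4\ec(\Si)$, with equality exactly when it is cellular. For $K_n$ the left side is $n(n-5)+E$.
\end{obs}

\begin{lemma}\label{lem:share}
The following hold in a closed-$2$-cell embedding.
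\begin{itemize}
\item[(a)] No two faces share two adjacent edges.
\item[(b)] If two quadrilaterals share two edges, these are opposite in both, so the quadrilaterals have the same vertex set.
\item[(c)] If the embedding is oriented, two quadrilaterals share at most one edge, and a quadrilateral can share two edges with a hexagon only if they are opposite in the hexagon.
\end{itemize}
\end{lemma}

\begin{proof}
A failure of (a) would give a link of length $2$, and (b) follows from (a). For (c), let a face $Z$ use disjoint arcs $ab$ and $cd$ whose edges lie on another face that is a quadrilateral. That quadrilateral must be $(b,a,d,c)$. By (a), $Z$ uses neither $bc$ nor $da$. So $Z$ is not a quadrilateral, and if it is a hexagon then $ab$ and $cd$ are opposite.
\end{proof}

\subsection{Merging faces}

\begin{lemma}\label{lem:merge}
Let $(w,W_1),(w,W_2),\dots$ be distinct faces, where each $W_i$ is a string of vertices.
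\begin{itemize}
\item[(a)] Two such faces in separate embeddings, whose graphs have only $w$ in common, may be replaced by $(w,W_1,w,W_2)$. This gives an embedding in the connected sum, oriented if both embeddings are.
\item[(b)] Three such faces that occur in this order around $w$ in an oriented embedding may be replaced by $(w,W_1,w,W_2,w,W_3)$. This gives an oriented embedding with one more handle.
\item[(c)] Two such faces in one embedding may be replaced by $(w,W_1,w,W_2)$, after reversing $W_2$ if necessary. This gives an embedding with one more crosscap.
\end{itemize}
\end{lemma}

\begin{proof}
Only the chosen corners at $w$ change, and deleting them leaves two or three paths. In (a) the two paths are joined into one cycle. In (b) the cyclic order $P_1P_2P_3$ of the paths becomes $P_1P_3P_2$. In both cases Euler's formula gives the genus. For (c), place a crosscap next to $w$ and lead through it the edges of $w$ that correspond to one of the two paths. This reverses that path and unites the two faces.
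\end{proof}

\subsection{Transfers}

Let $F=(w,A,z,B)$ be a face, where $A$ and $B$ are strings of vertices. Let $R_i=(w,a_i,m_i,b_i)$, for $i=1$ or for $i=1,2$, be other faces that are quadrilaterals. Suppose the $a_i$ and $b_i$ are distinct from each other and from $z$, and are not adjacent to $z$.

Merge $F$ and the $R_i$ at $w$ by Lemma~\ref{lem:merge}, numbering or reversing the $R_i$ as that lemma requires. Inside the merged face, draw chords from $z$ to all the $a_i$ and $b_i$. For one quadrilateral the new faces are
\[
(z,B,w,a_1),\quad(z,a_1,m_1,b_1),\quad(z,b_1,w,A),
\]
and for two they are
\[
(z,B,w,a_1),\quad(z,a_1,m_1,b_1),\quad(z,b_1,w,a_2),\quad(z,a_2,m_2,b_2),\quad(z,b_2,w,A).
\]
Each $R_i$ reappears with $z$ in place of $w$, so we say that the $R_i$ are \emph{transferred from $w$ to $z$ through $F$}. We call $(z,b_1,w,a_2)$ the \emph{middle face}. If $F$ is a quadrilateral, then so is every new face.

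\begin{obs}\label{obs:hex}
In a transfer through a quadrilateral, a hexagon that avoids all $a_i$ and $b_i$ shares at most one edge with each new face.
\end{obs}

Indeed, a new face has at most two edges that avoid these vertices, and they are adjacent.

\section{Embeddings from copies of $K_5$}\label{sec:emb}

Call an embedding \emph{good} if it is face-simple and its faces are quadrilaterals and at most one hexagon. A \emph{diagonal} of a face is a pair of vertices at distance two along its boundary.

A \emph{chain} in an oriented embedding is an ordering $v_0,\dots,v_{n-1}$ of all the vertices, together with distinct faces $F_1,\dots,F_{n-1}$, such that $\{v_{i-1},v_i\}$ is a diagonal of $F_i$. We write $y=v_0$, $x=v_1$, $u=v_2$, and we also require that the first two faces are quadrilaterals
\begin{equation}\label{eq:side}
F_1=(x,p,y,q),\qquad F_2=(x,r,u,s),\qquad\text{with } q\ne u \text{ and } s\notin\{p,y\}.
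\end{equation}
The conditions on $q$ and $s$ serve only to make the final embeddings closed-$2$-cell and face-simple.

An embedding is \emph{extendable} if it is oriented and good and has a chain of quadrilaterals. Appendix~\ref{sec:small} gives extendable embeddings $\Theta_5$, $\Theta_7$, $\Theta_8$ of $K_5$, $K_7$, $K_8$. It also gives an oriented embedding $\Theta_6$ of $K_6$ with five quadrilaterals, two pentagons and a chain.

Let $\Phi$ be extendable or equal to $\Theta_6$. We \emph{add a block} to $\Phi$ as follows. On $x$ and four new vertices $\al,\be,\ga,\de$, take the mirror image of $\Theta_5$ with faces
\begin{equation}\label{eq:block}
(x,\al,\ga,\be),\quad(x,\ga,\de,\al),\quad(x,\de,\be,\ga),\quad(x,\be,\al,\de),\quad(\al,\be,\de,\ga).
\end{equation}

\smallskip\noindent\textbf{Step 1.}
Transfer $(x,\al,\ga,\be)$ from $x$ to $y$ through $F_1$, using Lemma~\ref{lem:merge}(a). The new faces are
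\begin{equation}\label{eq:one}
(y,q,x,\al),\quad(y,\al,\ga,\be),\quad(y,\be,x,p),
\end{equation}
and $q,\al,\ga,\de,\be,p$ are now consecutive in the rotation at $x$.

\smallskip\noindent\textbf{Step 2.}
For $i=2,\dots,n-1$ in turn, transfer $(v_{i-1},\ga,\de,\al)$ and $(v_{i-1},\be,\al,\de)$ from $v_{i-1}$ to $v_i$ through $F_i$, using Lemma~\ref{lem:merge}(b). For $i=2$ these two faces appear in \eqref{eq:block}, and each transfer supplies them for the next. By the rotation at $x$, the transfer with $i=2$ gives
\begin{equation}\label{eq:two}
(u,s,x,\ga),\quad(u,\ga,\de,\al),\quad(u,\al,x,\be),\quad(u,\be,\al,\de),\quad(u,\de,x,r).
\end{equation}

\smallskip\noindent\textbf{Step 3} (only when $\Phi=\Theta_6$)\textbf{.}
We remove the pentagons. Here $(y,x,u)=(\infty,0,1)$ and $(p,q,r,s)=(1,2,\infty,4)$. Just after \eqref{eq:two}, the rotations at $0$ and $1$ are
\[
(1,4,\ga,\de,\infty,3,2,\al,\be)\quad\text{and}\quad(2,0,\infty,\de,\be,\al,\ga,4,3).
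\]
So the next transfer, through the pentagon $F_3=(1,3,0,2,4)$, has $R_1=(1,\be,\al,\de)$. It gives four quadrilaterals and the pentagon $(2,\al,1,3,0)$, and the rotation at $1$ becomes $(2,0,\infty,\de,\ga,4,\be,\al,3)$. The rest of Step~2 changes neither rotation. Now replace the three faces
\[
(0,4,3,2,1),\ (0,2,\al,1,3),\ (0,\be,1,\al)
\qquad\text{by}\qquad
(0,4,3,2,1,\al),\ (0,2,\al,1),\ (0,\be,1,3).
\]
The same arcs are used, and only corners at $0$ and $1$ change. The rotations there become
\[
(1,2,\al,4,\ga,\de,\infty,3,\be)\quad\text{and}\quad(2,\al,0,\infty,\de,\ga,4,\be,3),
\]
so we still have an oriented embedding.

\begin{lemma}\label{lem:block}
Adding a block adds every edge at $\al,\be,\ga,\de$ except $y\ga$ and $y\de$. The result is extendable, with a chain beginning $y,x,u$, and its hexagon, if any, avoids $\be,\ga,\de$.
\end{lemma}

\begin{proof}
The statement about edges is immediate. For the new chain take $F_1=(x,p,y,\be)$ and $F_2=(x,\ga,u,s)$, which satisfy \eqref{eq:side}. For $3\le i\le n-1$, let $F_i$ be the middle face of the transfer to $v_i$. Continue the ordering with $\al,\be,\ga,\de$, using the faces
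\[
(v_{n-1},\be,\al,\de),\quad(y,\al,\ga,\be),\quad(\al,\be,\de,\ga),\quad(x,\de,\be,\ga).
\]

By Lemma~\ref{lem:share}(c), only a hexagon can spoil face-simplicity. A hexagon of $\Phi$ is never merged, and Observation~\ref{obs:hex} applies to it. The hexagon made in Step~3 has opposite pairs of edges $\{04,21\}$, $\{1\al,43\}$ and $\{\al0,32\}$. The faces across $04$, $1\al$ and $\al0$ are $(1,4,0,\ga)$, $(0,2,\al,1)$ and $(\infty,2,0,\al)$. None of them contains the other edge of its pair.
\end{proof}

It remains to supply the edges $y\ga$ and $y\de$, which can be done in three ways.

\begin{prop}\label{prop:step}
Suppose that $K_n$ has an extendable embedding, or that $n=6$. Then
\begin{itemize}
\item[(a)] $K_{n+8}$ has an extendable embedding;
\item[(b)] $K_{n+4}$ and $K_{n+8}$ have good nonorientable embeddings;
\item[(c)] $K_{n+4}$ has a face-simple oriented embedding whose faces are quadrilaterals and at most three hexagons.
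\end{itemize}
\end{prop}

\begin{proof}
Add one block to reach $n+4$ vertices, or two blocks to reach $n+8$. Each block then has the following properties.
\begin{itemize}
\item Its face $(y,q,x,\al)$ from \eqref{eq:one} is present.
\item Its corner $\ga,x,\de$ lies in a quadrilateral $R=(x,\de,m,\ga)$.
\item The faces other than $R$ on $x\ga$ and $x\de$ are quadrilaterals with diagonal $\{x,u\}$.
\end{itemize}
For the last block added, these can be read from \eqref{eq:block}--\eqref{eq:two}. They survive a second block, because only faces of the chain are merged, and a transfer through a quadrilateral leaves each of its two halves in a quadrilateral with the same diagonal $\{w,z\}$.

\smallskip
(a) Transfer the two faces $R$ from $x$ to $y$ through the current $F_1=(x,p,y,q)$, using a handle. This adds the four missing edges. The result is good by Lemma~\ref{lem:share}(c) and Observation~\ref{obs:hex}. In the chain, replace $F_1$ by the new face containing the corner $x,p,y$, and replace the last face $R$ by its transferred copy.

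\smallskip
(b) For each block in turn, transfer $R$ from $x$ to $y$ through $(y,q,x,\al)$, using a crosscap. The new faces are $(y,\de,m,\ga)$ and two faces $(y,e,x,t)$ with $e\in\{q,\al\}$ and $t\in\{\ga,\de\}$. They have different vertex sets, and Observation~\ref{obs:hex} deals with any hexagon. By Lemma~\ref{lem:share}(b), we need only rule out an old quadrilateral containing two opposite edges of a new one. Both edges are old, so they are $xt$ and $ye$. The old quadrilateral then has diagonal $\{x,u\}$, so the neighbors of $y$ on it are $x$ and $u$. Hence $e=u$, contrary to \eqref{eq:side}.

\smallskip
(c) The faces $(x,p,y,\be)$, $(x,\ga,u,s)$, $(x,\de,\be,\ga)$ occur in this order around $x$, since the third directly follows the second. Merge them with a handle, and draw chords from $y$ to $\de$ and to the first occurrence of $\ga$. The new faces are
\[
Q=(y,\be,x,\ga),\qquad H_1=(y,\ga,u,s,x,\de),\qquad H_2=(y,\de,\be,\ga,x,p).
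\]
Since $s\notin\{p,y\}$, both $H_1$ and $H_2$ are hexagons and they share only the edge $y\de$. An older hexagon avoids $\be,\ga,\de$, so it shares at most one edge with each new face, by Lemma~\ref{lem:share}(a).

Finally we apply Lemma~\ref{lem:share}(c) to $H_1$ and $H_2$. Each has one opposite pair of edges that includes $y\de$, and $y\de$ lies on no quadrilateral. The other four pairs are $\{y\ga,sx\}$, $\{x\de,\ga u\}$, $\{\de\be,xp\}$ and $\{\be\ga,py\}$. The faces across their first edges are $Q$, $(u,\de,x,r)$, $(\al,\be,\de,\ga)$ and $(y,\al,\ga,\be)$. None of them contains the second edge of its pair.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ori} and \ref{thm:non}]
Consider an embedding of $K_n$ in $S_h$ or $N_k$ with all face degrees at least $4$; this includes every even-faced embedding. By Observation~\ref{obs:euler},
\[
8(h-1)=n(n-5)+E\qquad\text{or}\qquad 4(k-2)=n(n-5)+E,
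\]
where $E\ge0$. So $h\ge f(n)$ with equality when $E<8$, and $k\ge\tw f(n)$ with equality when $E<4$. When equality holds, $E=0$ exactly if $8$, respectively $4$, divides $n(n-5)$. This gives the stated congruences.

Start from $\Theta_5,\dots,\Theta_8$ and apply Proposition~\ref{prop:step}(a) repeatedly. Then every $n_0\ge5$ with $n_0\equiv5,6,7,0\pmod8$ satisfies the hypothesis of that proposition. Each $n\ge9$ has the form $n_0+4$ or $n_0+8$. The proposition therefore gives face-simple, closed-$2$-cell, even-faced embeddings of $K_n$: an orientable one with $E\le6$ and a nonorientable one with $E\le2$.

For $n\le8$, the embeddings in Appendix~\ref{sec:small} give all the values except the following three.
\begin{itemize}
\item Deleting a vertex from $\Theta_5$ gives an even-faced embedding of $K_4$ in $S_1$, and $f(4)=1$.
\item Deleting a vertex from $\Theta_7$ gives an even-faced embedding of $K_6$ in $S_3$.
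\item Merging two faces of $\Theta_5$ with a crosscap gives an even-faced embedding of $K_5$ in $N_3$.
\end{itemize}
The first two are cellular because the faces around the deleted vertex are distinct. The last two have least possible genus by Proposition~\ref{prop:exc}.
\end{proof}

\section{Proof of the Even Map Color Theorem}\label{sec:color}

\begin{proof}[Proof of Theorem \ref{thm:color}]
Write $c=c(\Si)$ and $\ec=\ec(\Si)$. For $\Si\ne S_0$, the number $H\even(\Si)\ge4$ is the integer part of the larger root of $t(t-5)=-4\ec$. Hence $c\ge4$ and $c(c-5)\le-4\ec$. Moreover $(c+1)(c-4)>-4\ec$ unless $\Si$ is $N_2$ or $S_2$.

\smallskip
(a) Deleting an edge or an isolated vertex from a general even-faced embedding leaves it even-faced. So if (a) fails, it fails for a graph $G$ all of whose proper subgraphs are $c$-colorable. This graph is simple and connected, with $n\ge c+1$ vertices and minimum degree at least $c$.

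If $\Si=S_0$ then $G$ is an odd cycle, whose two faces are odd. Otherwise all faces have degree at least $4$, and Observation~\ref{obs:euler} gives
\[
(c+1)(c-4)\le n(c-4)\le 2m-4n\le-4\ec .
\]
So $\Si$ is $N_2$ or $S_2$. For $N_2$ the inequalities make $G$ $4$-regular, so $G=K_5$ by Brooks' Theorem. For $S_2$ they give $6\le n\le8$. If $n$ is $6$ or $8$ then $G$ is $5$-regular, so $G=K_6$ by Brooks' Theorem. If $n=7$ then the complement of $G$ is a matching, so $G$ is $5$-colorable or properly contains $K_6$, and both are impossible. The surviving cases, $K_5$ in $N_2$ and $K_6$ in $S_2$, are excluded by Proposition~\ref{prop:exc}.

\smallskip
(b) Draw a dual graph, with one vertex in each face and one edge across each edge. The sides of the dual edges correspond to the half-edges of the original graph. So the degree of a face of the dual is the sum of the degrees of the original vertices inside it, which is even. Now apply (a).

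\smallskip
For sharpness we first find a cellular even-faced embedding in $\Si$ of a simple graph that contains $K_c$ and has minimum degree at least $2$. In $S_0$ take a $4$-cycle. Otherwise, note that $c\ne6$ when $\Si$ is orientable, and that $N_3$ is the only nonorientable surface with $c=5$. Since $c(c-5)\le-4\ec$, Theorems \ref{thm:ori} and~\ref{thm:non} give an even-faced embedding of $K_c$ with the same orientability as $\Si$ and no larger genus. Raise the genus as needed by attaching copies of $\Theta_5$ in $S_1$, or of $\tw\Theta_4$ in $N_1$, using Lemma~\ref{lem:merge}(a).

Next, inside each face $(w_1,\dots,w_{2t})$ draw a cycle $(w_1',\dots,w_{2t}')$ on new vertices, together with the edges $w_iw_i'$. If $t\ge3$, add a central vertex adjacent to $w_2',w_4',\dots,w_{2t}'$. The result is a quadrangular embedding of a connected simple graph containing $K_c$. No original face boundary turns straight back along an edge, so each quadrilateral has four different neighbors, and the embedding is face-simple. It shows that (a) is sharp. Its dual is simple, face-simple, closed-$2$-cell and $4$-regular, and shows that (b) is sharp.
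\end{proof}

\section{Conclusion}\label{sec:concl}

\noindent(1) For $n\equiv1,2,3,4\pmod8$ our orientable embeddings have two or three hexagons. Those of \cite{LLC} have one face of degree $8$ or $10$ instead. Theorems \ref{thm:ori}--\ref{thm:color} do not distinguish between the two kinds.

\smallskip\noindent
(2) A separate theorem of \cite{LLC} concerns the lexicographic product $G[K_4]$, where $G$ is a connected simple graph with a perfect matching $M$. It gives a face-simple quadrangular embedding that is orientable, and also a nonorientable one if $G$ has a cycle. This follows from $\Theta_8$ and the tubes used by Craft \cite{Cr} and in \cite{LEY}.

For each edge of $M$ take a copy of $\Theta_8$, with $\{\pm1,\pm i\}$ and $\{\pm j,\pm k\}$ lying over its two ends. The four pairs $\{\pm g\}$ are diagonals of the distinct faces $F_1,F_3,F_5,F_7$. Whenever pairs $\{a,a'\}$ and $\{b,b'\}$ lie over the ends of an edge outside $M$, replace their faces $(a,m,a',m')$ and $(b,l,b',l')$ by
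\[
(a,b,a',m'),\quad(b,a,b',l'),\quad(a,m,a',b'),\quad(b,l,b',a').
\]
This adds a tube carrying the four edges between the pairs, and each pair keeps a face of its own. The final embedding is oriented, so it is face-simple.

If $G$ has a cycle then tubes are present, four for each edge outside $M$, so the last tube is attached to a connected surface. Reversing one of its two faces beforehand makes the result nonorientable. The four last faces have different vertex sets, and each has two adjacent new edges. So Lemma~\ref{lem:share}(b) shows that this embedding is face-simple too.

\appendix
\section{Appendix: Small cases}\label{sec:small}

In the tables, the faces of an embedding are the distinct images of the listed faces under the stated symmetry, which fixes $\infty$. To verify a row it suffices to read off one link for each orbit of vertices. These links are given in the last column.

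\subsection{Orientable embeddings}

Here $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ is the quaternion group.

\begin{center}\small
\begin{tabular}{llll}
 & vertices; symmetry & faces & rotations\\ \hline
$\Theta_5$ & $\mZ_5$; add $1$ & $(0,2,3,1)$ & $0\colon 1,2,4,3$\\[3pt]
$\Theta_6$ & $\mZ_5\cup\{\infty\}$; add $1$ & $(0,4,3,2,1)$, $(0,2,4,1,3)$, & $0\colon 1,4,\infty,3,2$\\
 & & $(\infty,0,3,4)$ & $\infty\colon 0,1,2,3,4$\\[3pt]
$\Theta_7$ & $\mZ_6\cup\{\infty\}$; add $2$ & $(0,1,2,3,4,5)$, $(0,2,5,3)$, & $0\colon 1,\infty,4,3,2,5$\\
 & & $(\infty,0,4,3)$, $(\infty,1,3,2)$ & $1\colon 0,2,\infty,3,4,5$\\
 & & & $\infty\colon 0,5,2,1,4,3$\\[3pt]
$\Theta_8$ & $Q_8$; multiply on the left & $(1,-1,i,j)$, & $1\colon -1,-i,i,-k,k,-j,j$\\
 & & $(1,g,-1,-g)$ for $g=i,j,k$ &
\end{tabular}
\end{center}

The two pentagons have no common edge, and no quadrilateral contains two edges of one pentagon or hexagon. So all four embeddings are face-simple by Lemma~\ref{lem:share}(c). Their chains are as follows, with $F_1$ and $F_2$ written as in \eqref{eq:side}.

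\begin{center}\small
\begin{tabular}{lll}
 & $v_0,v_1,\dots$ & $F_1,F_2,\dots$\\ \hline
$\Theta_5$ & $0,1,2,3,4$ & $(1,2,0,4)$, $(1,0,2,3)$, $(2,1,3,4)$, $(3,2,4,0)$\\[3pt]
$\Theta_6$ & $\infty,0,1,2,3,4$ & $(0,1,\infty,2)$, $(0,\infty,1,4)$, $(1,3,0,2,4)$, $(2,\infty,3,1)$, $(3,\infty,4,2)$\\[3pt]
$\Theta_7$ & $\infty,0,1,2,3,4,5$ & $(0,5,\infty,2)$, $(0,3,1,4)$, $(1,3,2,\infty)$, $(2,5,3,0)$,\\
 & & $(3,5,4,\infty)$, $(4,1,5,2)$\\[3pt]
$\Theta_8$ & $-1,1,i,-i,k,-k,-j,j$ & $(1,i,-1,-i)$, $(1,-1,i,j)$, $(i,k,-i,-k)$, $(-i,-1,k,i)$,\\
 & & $(k,-1,-k,1)$, $(-k,k,-j,i)$, $(-j,1,j,-1)$
\end{tabular}
\end{center}

\subsection{Nonorientable embeddings}

The three $4$-cycles of $K_4$ are the faces of a quadrangular embedding $\tw\Theta_4$ in $N_1$. In the next table the symmetry is addition of $1$, and a face is identified with its reverse.

\begin{center}\small
\begin{tabular}{llll}
 & vertices & faces & links\\ \hline
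$\tw\Theta_6$ & $\mZ_6$ & $(0,2,1,3)$, $(0,1,2,3,4,5)$ & $0\colon 1,2,3,4,5$\\[3pt]
$\tw\Theta_7$ & $\mZ_6\cup\{\infty\}$ & $(0,2,5,3)$, $(\infty,0,2,1)$, $(0,1,2,3,4,5)$ & $0\colon 1,\infty,2,3,4,5$\\
 & & & $\infty\colon 0,1,2,3,4,5$\\[3pt]
$\tw\Theta_8$ & $\mZ_7\cup\{\infty\}$ & $(0,2,1,3)$, $(\infty,0,1,4)$ & $0\colon \infty,1,2,3,6,5,4$\\
 & & & $\infty\colon 0,4,1,5,2,6,3$
\end{tabular}
\end{center}

No two quadrilaterals have the same vertex set and none contains two edges of a hexagon, so these three embeddings are good. The symmetry rotates a hexagon or the link of $\infty$, so it would preserve any orientation of the surface. But the first listed face and its image traverse their common edge in the same direction. Hence the surfaces are nonorientable.

\section{Appendix: Analysis of $K_5$ in $N_2$ and $K_6$ in $S_2$}\label{sec:exc}

Part (a) below is due to Hutchinson \cite{H75}, and part (b) to Liu et al.~\cite{LLC}.

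\begin{prop}\label{prop:exc}
(a) $K_5$ has no general embedding in $N_2$ with all face degrees at least $4$.

(b) $K_6$ has no general even-faced embedding in $S_2$.
\end{prop}

\begin{proof}
(a) By Observation~\ref{obs:euler} such an embedding consists of five quadrilaterals. Each vertex $i\in\{0,\dots,4\}$ is missed by exactly one of them, say $Z_i$. Each pair of vertices lies in three faces and is an edge of two, so it is a diagonal of exactly one.

Label the vertices so that $Z_0$ has diagonals $14$ and $23$. Then $12$ is a diagonal of $Z_3$ or $Z_4$, and by the symmetry $(1\,2)(3\,4)$ we may assume it is $Z_4$. This forces in turn the diagonals $12,03$ for $Z_4$; $13,04$ for $Z_2$; $34,02$ for $Z_1$; and $24,01$ for $Z_3$. So $K_5$ has only one quadrangular embedding up to relabeling, namely $\Theta_5$ in the torus.

\smallskip
(b) Here $E\le2$ by Observation~\ref{obs:euler}, and $E\equiv30\pmod4$. So $E=2$, and the embedding is cellular, with six quadrilaterals and one face $W$ of degree $6$. Orient it. No arc is used twice, and no corner occurs together with its reverse. In particular, $W$ is either a hexagon or has the form $(c,a,b,c,d,e)$ with five distinct vertices.

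Suppose that $W=(0,5,4,3,2,1)$, and give the arc $ij$ the length $j-i\in\mZ_6$. The quadrilaterals use six arcs of each of the lengths $1,2,-2,3$. The edges of even length form two disjoint triangles, so each quadrilateral has at least two odd arcs, and hence exactly two. Its lengths sum to $0$. Two arcs of length $1$ cannot be consecutive, since they would reverse a corner of $W$, and neither can arcs of lengths $2$ and $-2$. So its cyclic pattern of lengths is
\[
(1,2,1,2),\qquad(2,3,-2,3),\qquad\text{or a permutation of }(1,3,-2,-2).
\]
Comparing the arcs of lengths $1$ and $3$ shows that the first two patterns occur equally often. Counting the arcs of length $2$ then shows that each occurs twice. A face with the first pattern uses two antipodal arcs of length $2$, so the two remaining arcs of length $2$ are antipodal too. They lie in faces $(j,j+2,j+5,j+3)$ and $(j+3,j+5,j+2,j)$. These are reverses of each other, a contradiction.

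Now suppose that $W=(c,a,b,c,d,e)$, and let $z$ be the sixth vertex. Up to exchanging the two triangles of $W$, the rotation at $c$ is $(e,a,b,d,z)$. So the other faces at $c$ are
\[
(a,c,b,g),\qquad(d,c,z,h),\qquad(z,c,e,l).
\]
Each of $h=e$, $l=d$ and $h=l$ would make some corner occur with its reverse. Thus $\{h,l\}=\{a,b\}$.

If $h=b$ and $l=a$, then the arcs $bd$ and $ea$ are used, so $g=z$. But then the rotation at $z$ closes up as $(c,b,a)$. Hence $h=a$ and $l=b$. The arc $bz$ is now used, so $g\in\{d,e\}$. Reversing all faces and exchanging $a$ with $b$ and $d$ with $e$ if necessary, we may assume $g=e$.

The arcs $ze$ and $zd$ lie in quadrilaterals that avoid $c$. The one containing $ze$ is $(z,e,d,a)$, because $ea$, $eb$ and $bz$ are used. The one containing $zd$ begins $z,d,b$, because $da$ and $de$ are used. It cannot be completed, because $be$ and $az$ are used.
\end{proof}

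\begin{thebibliography}{99}

\bibitem{ASS} S.~Abusaif, W.~Singh and T.~Sun, Face-simple minimal quadrangulations of surfaces, arXiv:2304.09647.

\bibitem{Bo} A.~Bouchet, Orientable and nonorientable genus of the complete bipartite graph, \emph{J. Combin. Theory Ser. B} 24 (1978) 24--33.

\bibitem{Br} R.~L.~Brooks, On colouring the nodes of a network, \emph{Proc. Cambridge Philos. Soc.} 37 (1941) 194--197.

\bibitem{Cr} D.~L.~Craft, On the genus of joins and compositions of graphs, \emph{Discrete Math.} 178 (1998) 25--50.

\bibitem{EE} M.~N.~Ellingham and J.~A.~Ellis-Monaghan, Maximum genus embeddings of dense eulerian graphs with specified faces, arXiv:2409.14531.

\bibitem{HRo} N.~Hartsfield and G.~Ringel, Minimal quadrangulations of orientable surfaces, \emph{J. Combin. Theory Ser. B} 46 (1989) 84--95.

\bibitem{HRn} N.~Hartsfield and G.~Ringel, Minimal quadrangulations of nonorientable surfaces, \emph{J. Combin. Theory Ser. A} 50 (1989) 186--195.

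\bibitem{H75} J.~P.~Hutchinson, On coloring maps made from Eulerian graphs, \emph{Proceedings of the Fifth British Combinatorial Conference} (1975) 343--354.

\bibitem{LCY} S.~Lawrencenko, B.~Chen and H.~Yang, Determination of the 4-genus of a complete graph (with an appendix), arXiv:1803.03855.

\bibitem{LEY} W.~Liu, M.~N.~Ellingham and D.~Ye, Minimal quadrangulations of surfaces, \emph{J. Combin. Theory Ser. B} 157 (2022) 235--262; arXiv:2106.13377.

\bibitem{LLC} W.~Liu, S.~Lawrencenko, B.~Chen, M.~N.~Ellingham, N.~Hartsfield, H.~Yang, D.~Ye and X.~Zha, Quadrangular embeddings of complete graphs and the Even Map Color Theorem, \emph{J. Combin. Theory Ser. B} 139 (2019) 1--26; version with details, arXiv:1606.00948.

\bibitem{R} G.~Ringel, \emph{Map Color Theorem}, Springer, 1974.

\end{thebibliography}

\end{document}
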